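# Adversarial Injections Are Free for Submodular Maximization, but Not for Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

In the adversarial-injections model of Garg, Kale, Rohwedder and Svensson, an adversary inserts arbitrarily many elements into a randomly ordered stream. They asked whether the guarantees of the random-order model survive such injections. We answer this for both problems they studied.

For monotone submodular maximization under a cardinality constraint $k$, the answer is yes. For every $\varepsilon>0$ and all sufficiently large $k$, we give a polynomial-time, one-pass $(1-1/e-\varepsilon)$-approximation that stores $O(k/\varepsilon^2)$ elements. The constant $1-1/e$ is optimal even without injections. The best previous ratio was $2-\sqrt2$, with memory exponential in $k$.

For maximum matching, the answer is no. Random order admits a semi-streaming $(1-\varepsilon)$-approximation, but we show that ratio $0.971$ is impossible under injections. We also give a $(2/3-\varepsilon)$-approximation for general graphs, improving on the previous ratio of $0.50005$.

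## 1. Introduction

### The model

An instance is a sequence of distinct elements in which some positions are marked as *slots*. The elements in slots are *good* and the others are *noise*. The stream is obtained by permuting the good elements uniformly at random among the slots, while the noise stays in place.

The algorithm reads the stream once and is not told which positions are slots. It may use noise elements in its solution. Let $\mathrm{OPT}$ be the best value of a feasible solution consisting of good elements. The algorithm has *ratio* $\alpha$ if its expected value is at least $\alpha\,\mathrm{OPT}$ on every instance. This is the model of [GKRS20]. Random order is the special case without noise.

We use the following observation from [GKRS20] throughout. Let $O$ be a fixed set of good elements. Conditioned on the positions of all other elements, $O$ is uniformly permuted among the remaining slots. So we may treat everything outside $O$ as noise.

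### Previous results

**Submodular maximization.** We have oracle access to a monotone submodular function $f:2^E\to\mathbb R_{\ge0}$ and seek a set of at most $k$ elements of maximum value.

- In adversarial order, the optimal ratio for large $k$ is $1/2$ [BMKK14, FNSZ23].
- In random order, ratio $1-1/e-\varepsilon-o_k(1)$ is achievable with $O_\varepsilon(k)$ memory [ASS19, LRVZ21]. For large $k$, ratio $1-1/e+\varepsilon$ requires storing $\Omega(|E|/k^2)$ elements, even with unlimited computation [LRVZ21].
- Under injections, the tree algorithm of [GKRS20] has ratio $0.55$ and stores $k^{O(k)}$ elements. Its analysis was improved to $2-\sqrt2\approx0.586$ in [W+26, §7.4]. With $\mathrm{poly}(k)$ memory, the best known ratio was $1/2+8\cdot10^{-14}$ [N+18, GKRS20].

Garg et al. asked whether $1-1/e$ is attainable with memory independent of $|E|$. They also asked whether $\mathrm{poly}(k)$ memory suffices to beat $1/2$ significantly or even to reach $1-1/e$. These questions are restated in [W+26], and [LRVZ21] also poses the extension to injections.

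**Matching.** A semi-streaming algorithm uses $n\,\mathrm{polylog}\,n$ bits on a simple $n$-vertex graph.

- In adversarial order, the optimal ratio is $1/2$ [AJX26].
- In random order, ratio $2/3-\varepsilon$ was obtained in [B20], and ratio $1-\varepsilon$ recently in [FHM26].
- Under injections, the best known ratio was $1/2+1/20000$ [GKRS20]. To our knowledge, no constant upper bound below $1$ was known.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. For every $\varepsilon\in(0,1/2)$ and $k\ge C\varepsilon^{-5}\log(1/\varepsilon)$, cardinality-constrained monotone submodular maximization has a one-pass randomized algorithm with ratio $1-1/e-\varepsilon$ under adversarial injections. The algorithm stores $O(k/\varepsilon^2)$ elements and uses $O(k\varepsilon^{-2}\log(1/\varepsilon))$ words in total. It takes $\mathrm{poly}(k,1/\varepsilon)$ time per arrival and queries $f$ only on sets of size at most $k$.

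**Theorem 2.** For every $\varepsilon>0$, maximum matching in general graphs has a one-pass, polynomial-time randomized algorithm with ratio $2/3-\varepsilon$ under adversarial injections. It stores $O(n/\varepsilon^5)$ edges.

**Theorem 3.** Every one-pass randomized algorithm for bipartite matching with ratio $0.971$ under adversarial injections needs $n^{1+\Omega(1/\log\log n)}$ bits, for infinitely many $n$.

Theorem 1 attains the optimal ratio and linear memory at the same time. Like the random-order results quoted above, it is asymptotic in $k$; we do not determine the optimal ratio for each small $k$. For $k$ below the threshold, the tree algorithm stores $O_\varepsilon(1)$ elements. Combining the two algorithms gives ratio at least $2-\sqrt2-\varepsilon$ with $O_\varepsilon(k)$ memory for every $k$.

Theorems 2 and 3 place injections strictly between adversarial and random order for matching. The exact constant remains open.

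### The ideas behind Theorem 1

The random-order algorithms of [ASS19, LRVZ21] cut the stream into windows and keep a pool of all elements they have ever used. They exploit the fact that an element which never affected the algorithm is as good as unseen. We borrow this principle and the pool, as well as the averaging over a band of partial solutions from [LRVZ21]. Injections create two obstacles.

First, position in the stream says nothing about how many good elements have passed, so windows are unavailable. Our algorithm therefore has no clock. It keeps solutions for a range of soft budgets, and time appears only in the analysis.

Second, the principle is false as an exact statement. If nothing happens at a slot, this reveals that one of the currently unattractive good elements has been lost. Section 2 shows by a switching argument that the principle holds approximately once a small fixed fraction of the good elements is always ignored. The algorithm arranges this by discarding elements at random.

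We write $z^+=\max\{z,0\}$, $f(u\mid S)=f(S\cup\{u\})-f(S)$, and $x(A)=\sum_{o\in A}x(o)$.

## 2. Ignored elements are as good as unseen

A *filter* is a deterministic procedure whose next state depends only on its current state and the arriving element. It either *ignores* the element, leaving its state unchanged, or *accepts* it. The state includes the set $H$ of all accepted elements.

Run a filter on an instance with good set $O$, and let $\kappa=|O|$. Let $\pi_1,\dots,\pi_\kappa$ be the good elements in order of arrival. Let $s_i$ be the state just before $\pi_i$ arrives. It is determined by $\pi_1,\dots,\pi_{i-1}$.

**Lemma 4.** Let $0<\varepsilon\le1/10$ and $\kappa\ge C_0\varepsilon^{-5}\log(1/\varepsilon)$, where $C_0$ is a sufficiently large absolute constant. Suppose the elements of a fixed set $D\subseteq O$ with $|D|\ge\varepsilon\kappa/2$ are ignored in every state. Fix $i\le(1-\varepsilon)\kappa$. Let $x:O\to\mathbb R_{\ge0}$ be a function determined by $s_i$ that vanishes on the elements accepted so far. Suppose that always $x(O)\le B$. Then

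$$\kappa\,\mathbb E[x(\pi_i)]\ \ge\ \mathbb E[x(O)]-3\varepsilon B .$$

Note that $x(O)$ includes the weight of good elements that have already been ignored and will never return.

**Proof.** Let $R_j=\{\pi_j,\dots,\pi_\kappa\}$, $R=R_i$ and $r=|R|\ge\varepsilon\kappa$. For $j<i$, let $N_j$ be the set of elements of $O$ that would be ignored in state $s_j$. Define

$$I_j=\mathbf 1[\pi_j\in N_j],\qquad m_j=|R\cap N_j|,\qquad \Lambda=\sum_{j<i:\ m_j>0}\frac{I_j}{m_j}.$$

*Step 1: switching.* Fix $j<i\le l$ and consider the orders with $\pi_j,\pi_l\in N_j$. Exchanging $\pi_j$ and $\pi_l$ does not change $s_j$. Both elements are ignored in $s_j$, so the exchange does not change $s_{j+1},\dots,s_i$ either. It is therefore an involution on these orders, and it preserves $x$ and $m_j$. Hence

$$\mathbb E\Big[\mathbf 1[\pi_j,\pi_l\in N_j]\,\frac{x(\pi_j)}{m_j}\Big]=\mathbb E\Big[\mathbf 1[\pi_j,\pi_l\in N_j]\,\frac{x(\pi_l)}{m_j}\Big],$$

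where a term is zero if its indicator is zero.

Sum over $l\ge i$ and then over $j<i$. If $I_j=0$, then $\pi_j$ was accepted and $x(\pi_j)=0$. We obtain

$$\mathbb E\Big[\sum_{j<i:\ m_j>0}x(\pi_j)\Big]\le\mathbb E[\Lambda\,x(R)].\tag{1}$$

*Step 2: concentration of $\Lambda$.* Let $\rho_j=|R_j\cap N_j|/|R_j|$. This is the conditional mean of $I_j$ given $\pi_1,\dots,\pi_{j-1}$. We use three tail bounds. The first two are Hoeffding's inequality for sampling without replacement.

- $R_j$ is a uniformly random subset of $O$ of a fixed size at least $\varepsilon\kappa$, and $D\subseteq N_j$. So $\rho_j\ge\varepsilon/4$, except with probability $\exp(-\varepsilon^3\kappa/8)$.
- Given $\pi_1,\dots,\pi_{j-1}$, the set $R$ is a uniformly random $r$-subset of $R_j$. So $m_j/r\ge\rho_j-\varepsilon^2/4$, except with probability $\exp(-\varepsilon^5\kappa/8)$.
- The variables $I_j/\max\{\rho_j,\varepsilon/4\}$ lie in $[0,4/\varepsilon]$ and have conditional means at most $1$. By the Azuma–Hoeffding inequality, their sum over $j<i$ is at most $i-1+\varepsilon\kappa$, except with probability $\exp(-\varepsilon^4\kappa/8)$.

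Let $\mathcal G$ be the event that all these bounds hold for all $j<i$. By the choice of $C_0$,

$$\Pr[\neg\mathcal G]\le2\kappa\exp(-\varepsilon^5\kappa/8)\le\frac{\varepsilon}{\kappa+1}.$$

On $\mathcal G$ we have $m_j\ge(1-\varepsilon)\rho_jr>0$ for every $j<i$. Since $r+i-1=\kappa$, it follows that on $\mathcal G$,

$$1+\Lambda\le1+\frac{i-1+\varepsilon\kappa}{(1-\varepsilon)r}\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac\kappa r .$$

*Step 3: conclusion.* We always have $1+\Lambda\le\kappa$. So (1) gives

$$\mathbb E[x(O)]\le\mathbb E[(1+\Lambda)x(R)]+B\Pr[\neg\mathcal G]\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac\kappa r\,\mathbb E[x(R)]+\varepsilon B .$$

Given $\pi_1,\dots,\pi_{i-1}$, the element $\pi_i$ is uniform in $R$. Thus $\mathbb E[x(R)]=r\,\mathbb E[x(\pi_i)]$. The lemma follows from $\frac{1-\varepsilon}{1+\varepsilon}\ge1-2\varepsilon$ and $x(O)\le B$. ∎

## 3. Submodular maximization: proof of Theorem 1

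We prove ratio $1-1/e-26\varepsilon$ for $\varepsilon=1/q$, where $q\ge10$ is an integer. Rescaling $\varepsilon$ then gives the theorem. We may assume $f(\emptyset)=0$ and $\mathrm{OPT}>0$.

Until Section 3.4, we assume that a value $v$ with $\mathrm{OPT}\le v<2\,\mathrm{OPT}$ is known. Multiplying $f$ by $k/v$, we have

$$k/2<\mathrm{OPT}\le k .$$

### 3.1 The algorithm

Define a price and a cost for exceeding a budget by $z\in\mathbb R$:

$$p(z)=\min\Big\{1,\frac{z^+}{\varepsilon k}\Big\},\qquad c(z)=\int_0^zp(\tau)\,d\tau .$$

Let $h=\varepsilon^2k$ and $L=q^2-q$. By the assumption on $k$, we have $h\ge12$. There are *levels* $\ell=0,\dots,L$. Level $\ell$ has soft budget $\ell h\le(1-\varepsilon)k$, and it evaluates a set by its *profit*

$$P_\ell(S)=f(S)-c(|S|-\ell h).$$

The algorithm keeps a pool $H$ and, for each level, a set $S_\ell\subseteq H$ with $|S_\ell|\le k$. All these sets start empty. Write

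$$\Phi_\ell=P_\ell(S_\ell),\qquad \lambda_\ell=c(|S_\ell|+1-\ell h)-c(|S_\ell|-\ell h)\in[0,1].$$

The *gain* of an element $u$ at level $\ell$ is

$$g_\ell(u)=\begin{cases}(f(u\mid S_\ell)-\lambda_\ell)^+&\text{if }|S_\ell|<k,\\0&\text{if }|S_\ell|=k.\end{cases}$$

Its *score* is $g(u)=\sum_\ell g_\ell(u)$. These quantities always refer to the current sets.

> **When $u$ arrives:**
>
> 1. With probability $\varepsilon$, *discard* $u$ and go to the next arrival.
> 2. If $g(u)\le1$, go to the next arrival. Otherwise add $u$ to $H$.
> 3. While some $w\in H$ has $g(w)>1$, take the earliest such $w$ and perform an *update*:
>    - (a) Add $w$ to every $S_\ell$ with $g_\ell(w)>0$.
>    - (b) For $\ell=1,\dots,L$ in order, if $P_\ell(S_{\ell-1})>P_\ell(S_\ell)$, set $S_\ell\leftarrow S_{\ell-1}$.
>
> **Output** the set $S_\ell$ of largest value.

Step (a) raises each $\Phi_\ell$ by $g_\ell(w)$, and step (b) lowers none of them. So every update raises $\sum_\ell\Phi_\ell$ by more than $1$, and the loop terminates.

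### 3.2 Invariants

Let $O$ be an optimal set of good elements, let $\kappa=|O|\le k$, and treat all other elements as noise. For the analysis, draw the coin of step 1 in advance for every element. Once the coins are fixed, the algorithm is a filter.

Let $D$ be the set of discarded elements of $O$, and let $F=f(O\setminus D)$. By submodularity, $\mathbb E[F]\ge(1-\varepsilon)\mathrm{OPT}$.

**Lemma 5.** The following hold between arrivals.

1. $0\le\Phi_\ell\le f(S_\ell)$, and $\Phi_\ell$ never decreases over time.
2. $g(w)\le1$ for all $w\in H$.
3. If the next element $u$ is not discarded, then for every set $J$ of levels, processing $u$ raises $\sum_{\ell\in J}\Phi_\ell$ by at least $\big(\sum_{\ell\in J}g_\ell(u)-1\big)^+$.
4. $\Phi_{\ell+1}-\Phi_\ell\ge h(\lambda_\ell-2\varepsilon)^+$ for all $\ell<L$.
5. $k\lambda_\ell+\sum_{o\in O\setminus D}g_\ell(o)\ge F-\Phi_\ell-\varepsilon k/2$ for all $\ell$.

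**Proof.** Items 1 and 2 are immediate.

For item 3, if the stated quantity is positive, then $g(u)>1$. By item 2 the first update uses $u$, and it raises each $\Phi_\ell$ by at least $g_\ell(u)$.

Now let $z=|S_\ell|-\ell h$. Initially, and after every step (b), we have $\Phi_{\ell+1}\ge P_{\ell+1}(S_\ell)$. Hence

$$\Phi_{\ell+1}-\Phi_\ell\ge c(z)-c(z-h)\ge h\,p(z-h)\ge0 .$$

Also, $\lambda_\ell\le p(z+1)\le p(z-h)+\frac{h+1}{\varepsilon k}\le p(z-h)+2\varepsilon$. This proves item 4.

For item 5, if $z\ge\varepsilon k$, then $\lambda_\ell=1$ and the left side is at least $k\ge F$. Otherwise $|S_\ell|<k$ and $c(z)\le\varepsilon k/2$. The left side is then at least

$$\sum_{o\in O\setminus D}f(o\mid S_\ell)\ge F-f(S_\ell)\ge F-\Phi_\ell-\varepsilon k/2 .\qquad∎$$

Item 5 says that a level with low profit has a high price or offers large gains to good elements. By item 4, a high price makes the next level more profitable. By item 3 and Lemma 4, large gains are realized when the next good element arrives. The analysis adds these two kinds of progress.

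### 3.3 The approximation ratio

Let $A=\min\{\mathrm{OPT},\max_\ell f(S_\ell)\}$ at the end of the stream. The truncation at $\mathrm{OPT}$ is needed in Section 3.4.

**Proposition 6.** $\mathbb E[A]\ge(1-1/e-26\varepsilon)\,\mathrm{OPT}$.

**Proof.** *Case 1: $\kappa\le k/12$.* The set $S_0$ only grows. If it reaches size $k$, then $\Phi_0\ge0$ gives $f(S_0)\ge c(k)=(1-\varepsilon/2)k$.

Otherwise, every $o\in O\setminus D$ has $g_0(o)\le1$ just after it is processed. So $f(o\mid S_0)\le2$ from then on, and finally $f(S_0)\ge F-2\kappa\ge F-\mathrm{OPT}/3$.

Either way $A\ge F-\mathrm{OPT}/3$, and so $\mathbb E[A]\ge(2/3-\varepsilon)\mathrm{OPT}$.

*Case 2: $\kappa>k/12$.* By a Chernoff bound, $|D|\ge\varepsilon\kappa/2$ with probability at least $1-\varepsilon$. Fix coins for which this holds. For $C$ large enough, Lemma 4 then applies. Until the last paragraph of the proof, expectations are over the order of $O$.

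**The potential.** For $0\le t\le(1-2\varepsilon)k$, average the profits over a band of budgets of width $qh=\varepsilon k$:

$$\Psi(t)=\frac1{qh}\int_t^{t+qh}\Phi_{\lfloor\tau/h\rfloor}\,d\tau .$$

We move the band by $\sigma=k/\kappa\le h$ at each slot. Let $T=\lfloor(1-2\varepsilon)\kappa\rfloor$. For $1\le i\le T+1$, let $\Psi_i$ be the value of $\Psi((i-1)\sigma)$ in state $s_i$, and let

$$G_i=(F-4\varepsilon k-\Psi_i)^+\in[0,F].$$

**One slot.** Fix $i\le T$. Put $t=(i-1)\sigma$, $a=\lfloor t/h\rfloor$ and $J=\{a+2,\dots,a+q-1\}$. Every level in $J$ has weight exactly $\varepsilon$ in both $\Psi(t)$ and $\Psi(t+\sigma)$. In state $s_i$, define

$$\lambda=\varepsilon\sum_{\ell\in J}\lambda_\ell,\qquad y(o)=\varepsilon\Big(\sum_{\ell\in J}g_\ell(o)-1\Big)^+\quad(o\in O\setminus D),$$

and set $y=0$ on $D$. By Lemma 5(2), $y$ vanishes on accepted elements.

First move the band while keeping the state fixed. For $\tau\in[t,t+\sigma]$ we have $\lfloor\tau/h\rfloor\in\{a,a+1\}$. By Lemma 5(4), $\Phi_\ell$ is nondecreasing in $\ell$, and

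$$\begin{aligned}\Psi(t+\sigma)-\Psi(t)&=\frac1{qh}\int_t^{t+\sigma}\big(\Phi_{\lfloor\tau/h\rfloor+q}-\Phi_{\lfloor\tau/h\rfloor}\big)\,d\tau\\&\ge\frac{\sigma}{qh}(\Phi_{a+q}-\Phi_{a+2})\ \ge\ \sigma(\lambda-2\varepsilon).\end{aligned}$$

Next, the arrival of $\pi_i$ raises $\Psi(t+\sigma)$ by at least $y(\pi_i)$, by Lemma 5(3). The noise before the next slot cannot lower it. Therefore

$$\Psi_{i+1}\ge\Psi_i+\sigma\lambda+y(\pi_i)-2\varepsilon\sigma.\tag{2}$$

Now sum Lemma 5(5) over $J$ and multiply by $\varepsilon$. Since $\varepsilon|J|=1-2\varepsilon$ and $\varepsilon\sum_{\ell\in J}\Phi_\ell\le\Psi_i$, we get

$$k\lambda+y(O)+\varepsilon\kappa\ge(1-2\varepsilon)F-\Psi_i-\varepsilon k/2 .$$

As $F,\kappa\le k$, this implies $k\lambda+y(O)\ge G_i$.

Choose $\theta\in[0,1]$, as a function of $s_i$, such that $\theta\,(k\lambda+y(O))=G_i$. Let

$$x=\theta y,\qquad\Delta=\sigma\theta\lambda+x(\pi_i).$$

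Since $\sigma\le k$, we have $\Delta\le G_i$. So (2) gives

$$G_{i+1}\le G_i-\Delta+2\varepsilon\sigma .$$

The function $x$ satisfies the hypotheses of Lemma 4 with $B=k$. Hence

$$\kappa\,\mathbb E[\Delta]\ge\mathbb E[k\theta\lambda+x(O)]-3\varepsilon k=\mathbb E[G_i]-3\varepsilon k .$$

Combining the last two inequalities gives the recurrence of the offline greedy algorithm, up to a small error:

$$\mathbb E[G_{i+1}]\le\Big(1-\frac1\kappa\Big)\mathbb E[G_i]+\frac{5\varepsilon k}\kappa .$$

**Conclusion.** Since $G_1\le F$ and $T/\kappa\ge1-3\varepsilon$,

$$\mathbb E[G_{T+1}]\le e^{-1+3\varepsilon}F+5\varepsilon k\le F/e+8\varepsilon k .$$

By Lemma 5(1), $A\ge\min\{F,\Psi_{T+1}\}\ge F-4\varepsilon k-G_{T+1}$. So for the fixed coins, $\mathbb E[A]\ge(1-1/e)F-12\varepsilon k$.

Finally, average over the coins. The excluded coins contribute at most $\varepsilon\,\mathrm{OPT}$ to $\mathbb E[F]$. Using $k<2\,\mathrm{OPT}$,

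$$\mathbb E[A]\ge(1-1/e)(1-2\varepsilon)\mathrm{OPT}-24\varepsilon\,\mathrm{OPT}.\qquad∎$$

### 3.4 Unknown optimum, memory and time

We guess $v$ geometrically, in the manner of [BMKK14, KMZLK19]. For every integer power $v$ of two, consider a copy of the algorithm running on $(k/v)f$. All copies use the same coins.

We maintain the best feasible set seen so far and output it at the end. Let $b$ be its value under the original $f$. The candidates are each arriving singleton, checked before the copies process it, and all sets $S_\ell$, checked after each update. A copy is deleted as soon as $v<b$.

In the initial state of copy $v$, an element $u$ has score at most $(L+1)(k/v)f(\{u\})$. Hence a copy with $v\ge(L+1)kb$ has ignored every element so far. It therefore suffices to store the $O(\log(k/\varepsilon))$ copies with

$$b\le v<(L+1)kb,$$

creating new copies in the initial state as $b$ grows. This simulation is exact.

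*Ratio.* Consider the copy with $\mathrm{OPT}\le v<2\,\mathrm{OPT}$, and define $A$ by its uninterrupted run. If it is deleted, then $b>\mathrm{OPT}\ge A$. Otherwise $b$ is at least the value of its output. So $b\ge A$ in every case, and Proposition 6 applies.

*Memory.* In a live copy, $\sum_\ell\Phi_\ell\le(L+1)kb/v$. Every accepted element causes an update, and every update raises this sum by more than $1$. So the copy's pool has at most $(L+1)kb/v$ elements, apart from the one being processed. Summing over powers of two $v\ge b$, all pools together hold at most $2(L+1)k=O(k/\varepsilon^2)$ elements.

The sets $S_\ell$ are lists of pointers into the pools. Their total length is at most

$$(L+1)\sum_{v\ge b}\min\{k,(L+1)kb/v\}=O(Lk\log L).$$

The list headers take $O(L\log(k/\varepsilon))=O(Lk)$ further words.

*Time.* Each arrival is processed by $O(\log(k/\varepsilon))$ copies. Each copy performs $O(Lk)$ updates in its lifetime, and each update takes polynomial time. This proves Theorem 1. ∎

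## 4. Matching: proof of Theorem 2

We use the edge-degree rule of Bernstein and Stein [BS15], which Bernstein [B20] trained on a prefix of a random-order stream. Under injections a prefix may be pure noise. We instead train on a random sample of the whole stream, so the rule keeps changing. The main task is to combine certificates from different times.

Assume $\varepsilon\le1/10$ and let $\beta=\lceil\varepsilon^{-2}\rceil$. The algorithm keeps a graph $K$ of stored edges and a subgraph $Q\subseteq K$, both initially empty. Let $d$ denote degrees in $Q$.

> **When $uv$ arrives:**
>
> 1. If $d(u)+d(v)\ge\beta-1$, reject it. Otherwise add it to $K$.
> 2. Independently with probability $\varepsilon$, call $uv$ a *trainer*.
> 3. If $uv$ is a stored trainer, insert it into $Q$. Then, while some edge of $Q$ has endpoint degrees summing to more than $\beta$, delete the first such edge from $Q$. It remains in $K$.
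>
> **Output** a maximum matching of $K$. Denote its size by $\mu(K)$.

### Memory

The standard potential

$$(2\beta-1)|Q|-\sum_vd(v)^2=\sum_vd(v)\big(\beta-\tfrac12-d(v)\big)$$

starts at $0$ and is at most $n\beta^2/4$. An insertion raises $\sum_v d(v)^2$ by at most $2\beta-2$, and a deletion lowers it by at least $2\beta$. So both operations raise the potential by at least $1$. At most $n\beta^2/4$ trainers are therefore stored.

Each stored edge is a trainer independently with probability $\varepsilon$. By a Chernoff bound, $|K|$ reaches $\lceil n\beta^2/\varepsilon\rceil=O(n/\varepsilon^5)$ with probability at most $e^{-n\beta^2/4}\le\varepsilon$. In that event we abort.

Below we bound $\mathbb E[\min\{\mu(K),\mathrm{OPT}\}]$ for the run without aborting. Aborting costs at most $\varepsilon\,\mathrm{OPT}$ in this bound.

### Approximation

Draw the trainer coins in advance. Let $O$ be the set of non-trainer edges of a fixed maximum matching of the good edges. Let $\kappa=|O|$, so that $\mathbb E[\kappa]=(1-\varepsilon)\mathrm{OPT}$.

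Condition on the coins and on the positions of all edges outside $O$. The edges of $O$ never affect $Q$. Thus the graph $Q_j$ held at the $j$-th remaining slot is fixed, while the order $\pi$ of $O$ is uniform. If $\kappa\le1$, then $\mu(K)\ge\kappa$, because the first edge of the stream is stored. So assume $\kappa\ge2$.

**Step 1: weights.** Let $d_j$ denote degrees in $Q_j$. For an ordered pair of vertices, put

$$z_j(u,w)=\frac{\mathbf 1[uw\in Q_j]}{\max\{d_j(w),\beta/3\}} .$$

Then $z_j(u,w)\le3/\beta$, $\sum_uz_j(u,w)\le1$ and $\sum_wz_j(u,w)\le3$.

Every neighbor $w$ of $u$ in $Q_j$ has $d_j(w)\le\beta-d_j(u)$. So, with $y=d_j(u)/\beta\in[0,1]$,

$$\sum_wz_j(u,w)\ge\frac{y}{\max\{1-y,1/3\}}\ge4y-1.\tag{3}$$

The last inequality is $(2y-1)^2\ge0$ when $y\le2/3$, and $y\le1$ otherwise.

For $u\in V(O)$, let $z(u,w)=z_j(u,w)$, where $j$ is the slot of the edge of $O$ at $u$. Define

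$$\mathrm{out}(u)=\sum_wz(u,w),\qquad\mathrm{in}(w)=\sum_{u\in V(O)}z(u,w).$$

Then $\sum_w\mathrm{in}(w)\le6\kappa$. By (3), every rejected edge $uv\in O$ satisfies

$$\mathrm{out}(u)+\mathrm{out}(v)\ge2-4/\beta.\tag{4}$$

**Step 2: the random order controls incoming weight.** Fix $w$ and set $a(j,uv)=z_j(u,w)+z_j(v,w)\le6/\beta$. Then $\mathrm{in}(w)=\sum_ja(j,\pi_j)$. Since $O$ is a matching, each row of the $\kappa\times\kappa$ matrix $a$ sums to at most $1$. So

$$m_w:=\mathbb E[\mathrm{in}(w)]=\frac1\kappa\sum_{j,o}a(j,o)\le1 .$$

By Hoeffding's variance formula [H51], the variance of $\mathrm{in}(w)$ is $1/(\kappa-1)$ times the squared Frobenius norm of the doubly centered matrix. Centering does not increase this norm. Hence

$$\mathrm{Var}[\mathrm{in}(w)]\le\frac1{\kappa-1}\sum_{j,o}a(j,o)^2\le\frac{12}\beta m_w,\qquad\text{so}\qquad\sum_w\mathrm{Var}[\mathrm{in}(w)]\le\frac{72\kappa}\beta.\tag{5}$$

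**Step 3: a random bipartition.** As in [AB19], give each vertex a uniform random sign $s(v)$. The two endpoints of each edge of $O$ get opposite signs. Otherwise the signs are independent of each other and of $\pi$. For nonnegative coefficients $b_v$, we have $\mathbb E[(\sum_vb_vs(v))^2]\le\sum_vb_v^2$.

Let $z'(u,w)=z(u,w)(1-s(u)s(w))\ge0$, and define $\mathrm{out}'$ and $\mathrm{in}'$ from $z'$ as before. For every fixed $\pi$,

$$\mathbb E_s\big[(\mathrm{out}'(u)-\mathrm{out}(u))^2\big]\le\frac9\beta,\qquad\mathbb E_s\big[(\mathrm{in}'(w)-\mathrm{in}(w))^2\big]\le\frac3\beta\,\mathrm{in}(w).$$

Define the total errors

$$\xi=\sum_{u\in V(O)}|\mathrm{out}'(u)-\mathrm{out}(u)|,\qquad\zeta=\Big(\sum_w(\mathrm{in}'(w)-m_w)^2\Big)^{1/2}.$$

Then $\mathbb E[\xi]\le6\kappa/\sqrt\beta$. By (5), $\mathbb E[\zeta^2]\le2(18+72)\kappa/\beta=180\kappa/\beta$.

**Step 4: a vertex cover.** Let $Z$ be a minimum vertex cover of the bipartite graph formed by the edges of $K$ with oppositely signed endpoints. By Kőnig's theorem, $|Z|\le\mu(K)$.

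Let $W$ be the set of edges of $O$ not covered by $Z$, so that $|W|\ge\kappa-|Z|$. These edges have oppositely signed endpoints, so they were all rejected. Moreover, if $u\in V(W)$ and $z'(u,w)>0$, then $uw$ is an edge of the bipartite graph, which forces $w\in Z$. By (4) and Cauchy–Schwarz,

$$\Big(2-\frac4\beta\Big)|W|-\xi\le\sum_{u\in V(W)}\mathrm{out}'(u)\le\sum_{w\in Z}\mathrm{in}'(w)\le|Z|+\zeta\sqrt{|Z|}.$$

If $|Z|\le\kappa$, this yields

$$3\min\{\mu(K),\kappa\}\ge2\kappa-4\kappa/\beta-\xi-\zeta\sqrt\kappa .$$

If $|Z|>\kappa$, the same inequality is trivial. Taking expectations gives $\mathbb E[\min\{\mu(K),\kappa\}]\ge(2/3-8\varepsilon)\kappa$.

Removing the conditioning and accounting for aborts gives ratio $2/3-10\varepsilon$. Rescaling $\varepsilon$ proves Theorem 2. ∎

## 5. Matching: proof of Theorem 3

We use the following construction of Goel, Kapralov and Khanna [GKK12]; see also [K13, Theorem 7].

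> For every constant $\delta\in(0,1/2)$ and arbitrarily large $N$, there is a bipartite graph with $N$ vertices on each side whose edges partition into $T=N^{\Omega(1/\log\log N)}$ induced matchings $M_1,\dots,M_T$, each of size $r=\lfloor(1/2-\delta)N\rfloor$.

Their lower bound for adversarial order hides one matching $M_i$ and attaches leaf edges to the vertices outside it. In random order, the first few leaf edges reveal $i$. We inject decoy leaf edges that hide $i$ completely until a fifth of the good edges have passed. The algorithm can use the decoys, but they do not make up for its loss.

### The distribution

Give each of the $2N$ vertices a private leaf. The resulting graph is bipartite and has $n=4N$ vertices. Choose $i\in[T]$ uniformly at random. Let $U$ be the set of $2(N-r)$ original vertices not covered by $M_i$.

Put $t=1/5$ and $p=(1-\delta)t$. Label the edges independently with the following probabilities.

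| Edge | Early | Late | Absent | Role if present |
|---|---|---|---|---|
| leaf edge at $U$ | $t$ | $1-t$ | $0$ | good |
| edge of $M_i$ | $p$ | $(1-\delta)(1-t)$ | $\delta$ | good |
| leaf edge at $V(M_i)$ (*decoy*) | $t$ | $0$ | $1-t$ | noise |
| edge of $M_j$, $j\ne i$ | $p$ | $0$ | $1-p$ | noise |

The stream consists of the early edges in uniformly random order, followed by the late edges in uniformly random order.

Given $i$ and the set of present edges, each good edge is early independently with the same probability $t$. The conditional distribution of the stream is therefore invariant under permutations of the good edges. So, given also the positions of the noise edges, the good edges are uniformly permuted. The distribution is thus a mixture of valid instances.

The good edges form a matching, so

$$\mathbb E[\mathrm{OPT}]=2(N-r)+(1-\delta)r.\tag{6}$$

Suppose an algorithm uses $s=o(rT)$ bits. We fix its random bits and bound its expected value on this distribution. An output that is not a matching of the input has value $0$.

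### The early edges of $M_i$ are lost

We use four random variables:

- $X_j$ is the set of early edges of $M_j$;
- $A$ is the set of early leaf edges;
- $Z$ is the memory after the early part of the stream;
- $Y$ is the set of late edges of $M_i$.

By the table, $(X_1,\dots,X_T,A,Z)$ is independent of $i$, and the sets $X_j$ are independent given $A$. So the conditional mutual information satisfies

$$I(X_i;Z\mid A,i)=\frac1T\sum_jI(X_j;Z\mid A)\le\frac sT=o(r).$$

Given $(X_i,A,i)$, the set $Y$ is independent of $Z$. Hence

$$I(X_i;Z\mid A,i,Y)\le I(X_i,Y;Z\mid A,i)=I(X_i;Z\mid A,i)=o(r).$$

Let $W$ be the set of output edges in $M_i\setminus Y$. The set of all late edges is determined by $(A,i,Y)$. By data processing, $I(X_i;W\mid A,i,Y)=o(r)$.

Given $(A,i,Y)$, the edges of $M_i\setminus Y$ are early independently, each with probability $p'=p/(p+\delta)<1$. Let $\mathcal E$ be the event that $|W|\ge\delta r$ and $W\subseteq X_i$. If $W$ and $X_i$ were conditionally independent, $\mathcal E$ would have probability at most $(p')^{\delta r}$. Data processing for relative entropy, applied to the indicator of $\mathcal E$, therefore gives

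$$\Pr[\mathcal E]\cdot\delta r\log_2(1/p')-1\le I(X_i;W\mid A,i,Y)=o(r).$$

So $\Pr[\mathcal E]=o(1)$.

### The size of the output

Consider a valid output when $\mathcal E$ fails. Validity implies $W\subseteq X_i$, so $|W|<\delta r$. At most $|U|$ output edges meet $U$. Since $M_i$ is induced, every remaining output edge is a decoy or belongs to $Y$.

Group these remaining edges by the edge of $M_i$ that they meet. If an edge of $M_i$ has one or two decoys present at its endpoints, its group contributes at most that number of edges. If it has none, its group contributes at most one edge, and only if the edge is late. The expectation of this bound is at most

$$2t+(1-t)^3=0.912$$

per edge of $M_i$. The expected value of the output is therefore at most

$$2(N-r)+(0.912+\delta)r+o(N).$$

Divide by (6). As $N\to\infty$ and then $\delta\to0$, the quotient tends to $2.912/3<0.9707$. So for a sufficiently small constant $\delta$, ratio $0.971$ requires $s=\Omega(rT)=n^{1+\Omega(1/\log\log n)}$. ∎
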